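# The exponent 8/3 is sharp for clamped conical sheets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olbermann proved that a von Kármán sheet of thickness $h$, clamped to a developable cone and with bending measured in $L^p$, has minimal energy of order $h^{p/(p-1)}$ when $2<p<8/3$. We determine the exact range of this law. It holds for $2<p\le 8/3$, also in the geometrically nonlinear model. For every $p>8/3$ and every $C^{1,1}$ cone, the von Kármán minimum is $o(h^{p/(p-1)})$. The construction replaces the tip by a network of ridges with many weak vertices.

## 1. Introduction

Let $2<p<\infty$ and $p'=p/(p-1)$. For $w=(u,v):\mathbb R^2\to\mathbb R^2\times\mathbb R$ put
$$e(w)=\operatorname{sym}Du+\tfrac12Dv\otimes Dv .$$
Let $\beta\in W^{2,p}(S^1)$ satisfy $\int(\beta^2-\beta'^2)=0$ and $\beta+\beta''\not\equiv0$. The cone $P_\beta=(u_\beta,v_\beta)$, given in polar coordinates by
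$$v_\beta=r\beta(\theta),\qquad u_\beta=-\frac r2\beta^2e_r+\frac r2\Big(\int_0^\theta(\beta^2-\beta'^2)\Big)e_\theta ,$$
satisfies $e(P_\beta)=0$. Define
$$m_p(h)=\inf\Big\{\|e(u,v)\|_{L^2(B_1)}^2+h^2\|D^2v\|_{L^p(B_1)}^2\Big\},$$
where $(u,v)\in W^{1,2}\times W^{2,p}$ and $(u,v,Dv)=(u_\beta,v_\beta,Dv_\beta)$ on $S^1$.

For the nonlinear model, let $\gamma\in W^{2,p}(S^1;S^2)$ be a unit speed curve that is not a great circle, and let $y_\gamma=r\gamma(\theta)$. Define
$$\widetilde m_p(h)=\inf\Big\{\|Dy^TDy-I\|_{L^2(B_1)}^2+h^2\|D^2y\|_{L^p(B_1)}^2\Big\},$$
where $y\in W^{2,p}(B_1;\mathbb R^3)$ and $(y,Dy)=(y_\gamma,Dy_\gamma)$ on $S^1$.

**Previous results.** For $p=2$ with the centre pinned, the minimal energy is of order $h^2\log(1/h)$, by Brandman–Kohn–Nguyen [BKN] and Müller–Olbermann [MO]. Without pinning, Olbermann [O] proved $m_p(h)\sim h^{p'}$ for $2<p<8/3$. He attributed the restriction on $p$ to his method, and left the nonlinear model open. The recent preprint [L] settles the unpinned case $p=2$ in both models, with the scaling $h^2\log(1/h)$. To my knowledge, the validity of the $h^{p'}$ law was open for $p\ge8/3$, and in the nonlinear model for all $p>2$.

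**Theorem 1.** *For $2<p<\infty$ the limits*
$$J_p(\beta)=\lim_{h\to0}h^{-p'}m_p(h),\qquad \widetilde J_p(\gamma)=\lim_{h\to0}h^{-p'}\widetilde m_p(h)$$
*exist and are finite.*

*(a) If $2<p\le8/3$, then $J_p(\beta)>0$ and $\widetilde J_p(\gamma)>0$.*

*(b) If $p>8/3$ and $\beta\in W^{2,\infty}(S^1)$, then $J_p(\beta)=0$.*

*In particular, for every admissible $\beta\in W^{2,\infty}$, the law $m_p(h)\sim h^{p'}$ holds if and only if $p\le 8/3$.*

Part (b) is the main result. In (a), the von Kármán endpoint is a small modification of the argument in [O], while the nonlinear case needs a new test form. For $p>8/3$, part (a) and Hölder's inequality give $m_p(h)\ge ch^{8/5}$. We do not determine the exact rate in that range, and we prove (b) only for the von Kármán model.

The number $8/3$ enters the proof of (b) twice. First, long ridges have negligible cost when $p>8/3$. Second, a vertex with folding angles of order $a$ costs at most of order $a^s$, where
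$$s=6-8/p ,$$
and $s>3$ exactly when $p>8/3$. We split a model vertex into $O(n^3)$ vertices with angles $O(1/n)$. An $O(3,2)$ symmetry then shows that every polyhedral vertex has cost zero. Finally we reduce the smooth cone to polyhedral vertices.

The ridge estimates follow the scaling in [V, CM]. Section 6 adapts ideas of Burago–Zalgaller [BZ] and Brehm [B]. The count $n^3$ was suggested by the cubic filling inequality in the Heisenberg group, as used by Wenger–Young [WY].

## 2. Isometries as null surfaces

The *rigid motions*
$$(u,v)\mapsto\big(u-vz-\tfrac12(z\cdot x)z+\omega x^\perp+u_0,\ v+z\cdot x+v_0\big)$$
and the reflection $S(u,v)=(u,-v)$ preserve $e$ and $|D^2v|$. A rigid motion is *linear* if $u_0=0$ and $v_0=0$.

An *origami* is a continuous map $Q$ on $\mathbb R^2$ with $e(Q)=0$ that is affine on each cell of a locally finite polygonal decomposition. Near an edge, after a rigid motion and with the $x_1$-axis along the edge, it has the form
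$$u=(0,-a^2x_2/2),\qquad v=a|x_2|. \tag{2.1}$$
If $a\neq0$, the edge is a *fold* of *amplitude* $|a|$. A *vertex* is a point near which $Q$ is not of the form (2.1).

A *polyhedral cone* is a positively 1-homogeneous origami with a vertex at $0$. It is determined by $v$, up to adding $\omega x^\perp$ to $u$. Each vertex $x$ of an origami $Q$ has a polyhedral tangent cone $Q_x$.

An origami $Q$ with finitely many cells *resolves* a polyhedral cone $P$ if the following holds outside a bounded set: $Q-P$ vanishes off half-strips around the folds of $P$, and on each half-strip it is constant in the direction of the fold.

Equip $\mathbb R^5$ with the quadratic form
$$q(x,u,v)=2x\cdot u+v^2,$$
and write $\pi(x,u,v)=x$. Then $e(w)=0$ means that $q$ vanishes on the tangent planes of the graph of $w$. Let $G=O(q)$. Let $G_0\subset G$ be generated by the linear rigid motions, by $S$, and by the maps $(x,u,v)\mapsto(Lx,L^{-T}u,v)$ with $L\in GL(2)$.

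**Lemma 2.1.** *For every $M$ there is a neighbourhood $\mathcal U$ of the identity in $G$ with the following property. If $Q$ is an $M$-Lipschitz origami, $g\in\mathcal U$ and $k\in G_0$, then $kg$ maps the graph of $Q$ onto the graph of an origami $kgQ$. Folds, vertices and tangent cones correspond. Amplitudes and angles between folds change by factors controlled by $M$ and $k$. If $Q$ resolves an $M$-Lipschitz cone $P$, then $kgQ$ resolves $kgP$.*

*Proof.* For $g$ near the identity, $x\mapsto\pi g(x,Q(x))$ differs from the identity by a $\frac12$-Lipschitz map, so it is a piecewise affine bi-Lipschitz homeomorphism. The element $k$ acts on $x$ by a linear automorphism. This gives the graph property and the control of angles.

The gradient on each new cell is a smooth function of the old gradient, and the jump of $DQ$ across a fold is comparable to its amplitude. This controls amplitudes. Finally, invariance of part of a graph under translation along a fold is preserved by linear maps. ∎

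The next lemma is a version of the classical hemisphere lemma for spherical curves.

**Lemma 2.2.** *Let $P=(u,v)$ be $P_\beta$ or a polyhedral cone. Then $2x\cdot u+v^2=0$. After a linear rigid motion and possibly $S$, we have $v>0$ on $\mathbb R^2\setminus\{0\}$.*

*Proof.* Put $Z(x)=(x,P(x))$. On an affinely parametrized segment $[x,x']$ we have $2\dot x\cdot\dot u+\dot v^2=0$. Hence
$$q(Z(x)-Z(x'))=\Big(\int_0^1\dot v\Big)^2-\int_0^1\dot v^2\le0,$$
with equality exactly when $v$ is affine on the segment. Taking $x'=0$ gives $q(Z(x))=0$. So $\langle Z(x),Z(x')\rangle\ge0$ for the bilinear form of $q$.

Integrate over $x'\in S^1$ and write $\int_{S^1}Z=(0,u_*,v_*)$. This gives $u_*\cdot x+v_*v(x)\ge0$. Equality at some $x\ne0$ would make $v$ linear on both half-planes bounded by $\mathbb Rx$, which is excluded. So the inequality is strict. This forces $v_*\ne0$ and proves the claim. ∎

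## 3. The limits and the lower bounds

Rescale $w$ to $Rw(\cdot/R)$ with $R=h^{-p'/2}$. Then $h^{-p'}m_p(h)$ is the infimum of $\|e\|_{L^2(B_R)}^2+\|D^2v\|_{L^p(B_R)}^2$ among maps clamped to $P_\beta$ on $\partial B_R$. Extend these maps by $P_\beta$. Since $\|D^2v_\beta\|_{L^p(\mathbb R^2\setminus B_R)}\to0$, the limit exists, and
$$J_p(\beta)=\inf\big\{\|e(w)\|^2_{L^2(\mathbb R^2)}+\|D^2v\|^2_{L^p(\mathbb R^2)}:\ w=P_\beta\text{ outside a bounded set}\big\}. \tag{3.1}$$
Cutting off the tip shows that it is finite. The same argument applies to $\widetilde J_p$.

Now let $2<p\le8/3$. Put $\theta=\frac{3(p-2)}{3p-4}\in(0,\frac12]$ and define $r$ by
$$\frac1r=(1-\theta)\frac{p-2}p+\frac\theta2=\frac1p+\theta-\frac12 .$$
For Bessel potential spaces on $\mathbb R^2$, one has $[L^{p/2},H^{-2,2}]_\theta=H^{-2\theta,r'}$ and $W^{1,p}\subset H^{2\theta,r}$ [BL, Chapter 6]. At $p=8/3$ the embedding is an equality. Consequently, if $K=\operatorname{curl}\operatorname{curl}M$ and $\psi\in W^{1,p}_0(B_1)$, then
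$$\Big|\int K\psi\Big|\le C\|K\|_{p/2}^{1-\theta}\|M\|_2^\theta\|D\psi\|_p. \tag{3.2}$$

**The von Kármán model.** By Lemma 2.2 we may assume $Dv_\beta\cdot x=v_\beta>0$ on $S^1$. So $Dv_\beta|_{S^1}$ has winding number one around all points near $0$. Choose a smooth $\varphi$ supported near $0$ with $\int\varphi=1$.

For a competitor on $B_1$, extended by the cone, $\det D^2v=-\operatorname{curl}\operatorname{curl}e$ vanishes outside $B_1$. The degree formula and (3.2) give
$$1=\int\varphi(Dv)\det D^2v\le C\big(\|e\|_2^{p-2}\|D^2v\|_{L^p(B_1)}^p\big)^{3/(3p-4)} .$$
If the energy is $\mathcal E$, the bracket is at most $h^{-p}\mathcal E^{p-1}$. Hence $\mathcal E\ge ch^{p'}$.

**The nonlinear model.** We have $\gamma(t)\cdot\gamma(t')\ge\cos(t-t')$. Integrating in $t'$ gives $\gamma(t)\cdot\int\gamma\ge0$. Equality would make the $C^1$ curve $\gamma$ a union of two great semicircles, hence a great circle. So $f=N\cdot\gamma>0$ for some unit vector $N$.

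The normal $\nu=\gamma\times\gamma'$ therefore avoids $\pm N$. Choose a smooth 1-form $\eta$ on $S^2$ which near $\nu(S^1)$ equals
$$\frac{(N\cdot n)\,N\cdot(n\times dn)}{1-(N\cdot n)^2},\qquad n\in S^2 .$$
In spherical coordinates this is $\cos\vartheta\,d\phi$. Thus $d\eta=\varphi\,\mathrm{vol}$ with $\varphi=-1$ near $\nu(S^1)$. Writing $\gamma+\gamma''=k\nu$, we have $\nu\times\nu'=k\gamma$, and so
$$\int_{S^1}\nu^*\eta=\int_0^{2\pi}\frac{f(f+f'')}{f^2+f'^2}=\int_0^{2\pi}\Big(1+\big(\arctan\tfrac{f'}f\big)'\Big)=2\pi. \tag{3.3}$$

For $F=(F_1|F_2)\in\mathbb R^{3\times2}$ put
$$E=F^TF-I,\qquad \mathcal V=\{E=0\},\qquad \Omega=\sum_{i=1}^3dF_{i1}\wedge dF_{i2}.$$
On $\mathcal V$ let $n=F_1\times F_2$. There $dF_1=\omega F_2+a_1n$ and $dF_2=-\omega F_1+a_2n$ for 1-forms $\omega,a_1,a_2$. Hence $\Omega|_{\mathcal V}=a_1\wedge a_2=n^*\mathrm{vol}$.

Polar decomposition identifies a neighbourhood of $\mathcal V$ with $\mathcal V\times\{|E|<1\}$. Extend $n^*\eta$ and $\varphi\circ n$ to a smooth form $\alpha_0$ and a smooth function $\Psi$, compactly supported in this neighbourhood. With $E_i$ the three independent entries of $E$, write
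$$d\alpha_0-\Psi\Omega=\Theta+\sum_i dE_i\wedge\mu_i,$$
where $\Theta$ contains no $dE_i$. The left side restricts to zero on $\mathcal V$, so $\Theta$ vanishes where $E=0$. The form $\alpha=\alpha_0-\sum E_i\mu_i$ therefore satisfies
$$|d\alpha-\Psi\Omega|=\Big|\Theta-\sum E_i\,d\mu_i\Big|\le C\min(|E|,1).$$

Take $F=Dy$, with $y$ a competitor extended by the cone. Then $F^*\Omega=K\,dx$, where
$$K=\sum_i\det D^2y_i=-\tfrac12\operatorname{curl}\operatorname{curl}E .$$
Since $E$ is supported in $\overline{B_1}$, we have $\int K=0$. Also $\psi=\Psi(Dy)+1\in W_0^{1,p}(B_1)$. Stokes' theorem and (3.3) give
$$2\pi\le\Big|\int K\psi\Big|+C\int_{B_1}\min(|E|,1)|D^2y|^2 .$$
Put $Y=\|E\|_2^{p-2}\|D^2y\|_{L^p(B_1)}^p$. The first term is at most $CY^{3/(3p-4)}$ by (3.2). The second is at most $CY^{2/p}$ by Hölder's inequality, because $p/(p-2)\ge2$. Thus $Y\ge c$, and we conclude as before. This proves Theorem 1(a). ∎

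## 4. The cost of a vertex

From now on $p>8/3$. Fix $\kappa$ with $5/3<\kappa<p-1$, so that $5-3\kappa<0$ and $\kappa+1-p<0$. Put
$$\mathcal F(w;U)=\int_U|e(w)|^2+|D^2v|^p .$$
By (3.1), it suffices to find compactly supported perturbations of $P_\beta$ with $\mathcal F(w;\mathbb R^2)$ arbitrarily small. All smoothed maps below lie in $W^{1,\infty}_{\rm loc}\times W^{2,\infty}_{\rm loc}$.

### Ridges

A *profile* is a Lipschitz function $F$ with $F(t)=|t|$ for large $|t|$ and $\int(F'^2-1)=0$. Then
$$H_F(t)=\tfrac12\int_{-\infty}^t(1-F'^2)$$
has compact support. The *cylinder*
$$u=a^2\big(0,-x_2/2+H_F(x_2)\big),\qquad v=aF(x_2)$$
has $e=0$ and equals (2.1) outside a strip. Conversely, every map with $e=0$ that depends only on $x_2$ and equals (2.1) outside a strip, with $a\neq0$, is such a cylinder.

Write $F^\sigma=\sigma F(\cdot/\sigma)$. Fix a smooth even profile $F_*$ equal to $|t|$ for $|t|\ge1$. *Rounding a fold at width $\sigma$* means replacing it by the cylinder with profile $F_*^\sigma$. This costs $C|a|^p\sigma^{1-p}$ per unit length.

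Consider a smooth path of profiles $F(\tau,t)$, $0\le\tau\le1$, all equal to $|t|$ outside one bounded interval. Call it *admissible* if
$$\int(\partial_\tau H_F+\partial_\tau F\,\partial_tF)\,dt=0\quad\text{for all }\tau. \tag{4.1}$$
Paths of even profiles are admissible, since the integrand is odd.

Reparametrize an admissible path to be constant near its ends. For $L\ge\sigma$ and $(\tau,t)=(x_1/L,x_2/\sigma)$, set
$$v=a\sigma F,\qquad u_2=a^2\sigma(H_F-t/2),\qquad u_1=-\frac{a^2\sigma^2}L\int_{-\infty}^t(\partial_\tau H_F+\partial_\tau F\,\partial_tF).$$
This map joins the two end cylinders, scaled by $\sigma$, and equals (2.1) outside a strip of width $C\sigma$. It has $e_{12}=e_{22}=0$, $|e_{11}|\le Ca^2\sigma^2/L^2$ and $|D^2v|\le C|a|/\sigma$. Its energy on $0\le x_1\le L$ is therefore at most
$$C\big(a^4\sigma^5L^{-3}+|a|^pL\sigma^{1-p}\big). \tag{4.2}$$

**Lemma 4.1.** *Any two smooth profiles $F_0\neq F_1$ are joined by an admissible path.*

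*Proof.* For $\phi\in[0,\pi/2]$ put
$$\bar F=\cos^2\phi\,F_0+\sin^2\phi\,F_1,\qquad b=\sin\phi\cos\phi,\qquad D=\int(F_1'-F_0')^2 .$$
Then $\int(\bar F'^2-1)=-b^2D$. We restore the missing length with two wrinkles.

Take an odd $W_1\in C_c^\infty$ and a positive multiple $W_2$ of $W_1'$, normalized so that $\int W_i'W_j'=D\delta_{ij}$. Then $\int W_i=0$ and $\omega=\int W_1'W_2>0$. Put $W=\cos(\lambda\phi)W_1+\sin(\lambda\phi)W_2$ and
$$F=\bar F+b_+W(t-m)+b_-W(t+m),\qquad b_+^2+b_-^2=b^2 .$$
For large $m$ this is a profile.

Let $\mu(F)=\frac12\int t(F'^2-1)\,dt$, which equals $\int H_F$ for profiles. Condition (4.1), integrated from $0$ to $\phi$, reads $\Xi+\frac12mD(b_+^2-b_-^2)=0$, where
$$\Xi(\phi)=\mu(\bar F)-\mu(F_0)+\frac{b^2}2\int tW'^2dt+\int_0^\phi\Big(\int\bar F'\,\partial_\phi\bar F\,dt+\lambda\omega b^2\Big)d\phi .$$
The value $\Xi(\pi/2)$ is a nonconstant affine function of $\lambda$. Choose $\lambda$ so that it vanishes. Then $\Xi$ and its derivative vanish at both endpoints, so $\Xi/b^2$ is smooth. It is independent of $m$. For large $m$ take
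$$b_\pm=b\Big(\frac12\mp\frac{\Xi}{mDb^2}\Big)^{1/2}.\qquad ∎$$

**Lemma 4.2 (widening).** *Let $1\le\sigma_0\le\sigma$ and $\Lambda\ge1$. A fold rounded at width $\sigma_0$ can be joined to the same fold rounded at width $\sigma$ over $0\le x_1\le2\Lambda\sigma^\kappa$, with energy at most*
$$C\big(a^4\sigma_0^{5-3\kappa}+\Lambda|a|^p\sigma_0^{\kappa+1-p}\big).$$
*The joining map equals (2.1) where $|x_2|\ge\min(\sigma,\,2\sigma_0+4x_1/\Lambda)$.*

*Proof.* Double the width repeatedly, with a last step of ratio at most two. Each step uses a path of dilates of $F_*$. Give the step starting at width $\sigma_j=2^j\sigma_0$ the length $\Lambda\sigma_j^\kappa$, and keep the width constant on the remaining length. The constant in (4.2) is uniform over these steps, and the energies form geometric series. For $j\ge1$, step $j$ lies in $x_1\ge\Lambda\sigma_j/2$ and has width at most $2\sigma_j$, which gives the last claim. ∎

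### Vertices

Let $P$ be a polyhedral cone. A *smoothing* of $P$ consists of a number $\Lambda$ and maps $w_\sigma$, defined for all large $\sigma$, which outside $B_{\Lambda\sigma^\kappa}$ equal $P$ with all folds rounded at width $\sigma$. The *cost* of $P$ is
$$c(P)=\inf_{\text{smoothings}}\ \limsup_{\sigma\to\infty}\mathcal F(w_\sigma;B_{\Lambda\sigma^\kappa}).$$
Increasing $\Lambda$ adds only $O(\sigma^{\kappa+1-p})=o(1)$.

The cost is invariant under linear rigid motions and under $S$. The map $(u,v)\mapsto(\lambda^2\mu\,u(\cdot/\mu),\lambda\mu\,v(\cdot/\mu))$ with $\mu=\lambda^{1-4/p}$ multiplies both terms of $\mathcal F$ by $\lambda^s$. Hence
$$c(\lambda^2u,\lambda v)=\lambda^sc(u,v),\qquad s=6-8/p>3. \tag{4.3}$$

**Lemma 4.3.** *Suppose $P$ has at most $M$ folds, with amplitudes at most $a$ and mutual angles at least $\vartheta\in(0,1]$. Then*
$$c(P)\le C_Ma^s/\vartheta .$$
*There is also a smoothing with $\Lambda=C/\vartheta$, defined for all $\sigma\ge1$, such that*
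$$\mathcal F(w_\sigma;B_{\Lambda\sigma^\kappa})\le C_M(a^4+a^p)/\vartheta .$$
*For $a\le1$ it satisfies $|w_\sigma-P|+|D(w_\sigma-P)|+|D^2v_\sigma|\le C'a$, where $C'$ depends only on $M,\vartheta,\sigma$ and a Lipschitz bound for $P$.*

*Proof.* First let $a=1$. After a rigid motion, $P$ vanishes on one sector, and is then $C_M$-Lipschitz.

Take $R_0=C/\vartheta$ with $C$ large. In $B_{R_0}$, convolve $P$ with a radial mollifier supported in $B_1$. Outside $B_{R_0+1}$, round the folds at width one. Interpolate with a cutoff in between. The result has $|e|+|D^2v|\le C_M$ and equals $P$ at distance more than one from the folds. Its energy in $B_{R_0+2}$ is at most $C_M/\vartheta$.

Starting at distance $R_0+1$, widen each fold to width $\sigma$ by Lemma 4.2 with parameter $C/\vartheta$. The widening regions are disjoint and cost at most $C_M/\vartheta$.

For general $a$, multiply $(u,v)$ by $(a^2,a)$ and undo the rigid motion. The bound on $c(P)$ follows from (4.3). ∎

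**Lemma 4.4.** *If $Q$ resolves $P$, then $c(P)\le\sum_xc(Q_x)$, summed over the vertices of $Q$.*

*Proof.* Choose nearly optimal smoothings of the $Q_x$ with a common $\Lambda$. Let $R=\Lambda'\sigma^\kappa$ with $\Lambda'$ large and fixed, and consider $RQ(\cdot/R)$. Insert the smoothings in the discs of radius $\Lambda\sigma^\kappa$ around its vertices, and round all folds at width $\sigma$ elsewhere. For fixed $C$, the rounded folds in $B_{CR}$ cost $O(R\sigma^{1-p})=o(1)$ as $\sigma\to\infty$.

Outside $B_{CR}$, the folds form one parallel family for each fold of $P$, with spacings at least $3c_0R$ for a fixed $c_0>0$. Moving outwards, modify each family in three stages.

1. Widen each fold from $\sigma$ to $c_0R$ by Lemma 4.2. The family becomes a cylinder with profile $F_0^R$, where $F_0$ is a smooth profile independent of $\sigma$.
2. Pass from $F_0^R$ to $F_*^R$ over the length $R^\kappa$, using Lemma 4.1 and (4.2).
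3. Widen from $R$ to an arbitrary $\sigma'\ge R$ by Lemma 4.2, with a fixed parameter large enough to keep different families disjoint.

The first two stages occupy strips of width $O(R)$, which are disjoint if $C$ is large. Each stage costs $o(1)$ as $\sigma\to\infty$, uniformly in $\sigma'$.

For fixed large $\sigma$, the resulting maps, indexed by $\sigma'$, form a smoothing of $P$. Letting $\sigma\to\infty$ proves the claim. ∎

## 5. Every vertex has cost zero

Let $V$ be the polyhedral cone
$$u=(-x_1/2,\ |x_1|-x_2/2),\qquad v=\big|x_2-|x_1|\big| .$$

**Proposition 5.1.** *There is a neighbourhood $\mathcal U$ of the identity in $G$ such that $c(kgV)=0$ for all $k\in G_0$ and $g\in\mathcal U$.*

*Proof.* Let $n$ be a large integer and $\varepsilon=1/(8n^2)$.

**Step 1: a nearly straight vertex.** On $x_1\ge0$ use the coordinates $\xi=x_1$, $t=x_2-\varepsilon x_1$. The corresponding components of $u$ are $\tilde u=(u_1+\varepsilon u_2,u_2)$. The equation $e=0$ keeps its form in these variables. For any profile $F$, with $H=H_F$, it is solved by
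$$\tilde u=\big(-\varepsilon t/2,\ \varepsilon\xi/2-t/2+H(t)\big),\qquad v=F(t). \tag{5.1}$$
On the axis $\xi=0$ we have $u_1=-\varepsilon H(t)$.

A solution on the half-plane with $u_1=0$ on the axis extends to $\mathbb R^2$ by taking $u_1$ odd and $u_2,v$ even in $x_1$. For $F=|t|$ this defines a cone $V_\varepsilon$ with $v=|x_2-\varepsilon|x_1||$. We resolve it by splitting its strong fold into $n+2$ weak ones.

For $1\le j\le n+1$ put
$$z_j=-1+2j/n,\qquad \eta_j=(1-z_j^2)/2 .$$
Let $F'=z_j$ on $(t_{j-1},t_j)$, with $F'=-1$ before $t_0$ and $F'=1$ after $t_{n+1}$. Then $H'=\eta_j$ on $(t_{j-1},t_j)$. Choose the lengths
$$t_1-t_0=1,\qquad t_{j+1}-t_j=5H(t_j)\quad(1\le j<n),\qquad t_{n+1}-t_n=H(t_n)/|\eta_{n+1}| .$$
Then $H>0$ on $(t_0,t_{n+1})$ and $H=0$ elsewhere. After translating $t$ and adding a constant, $F$ is a profile.

We have $|H'|\le\frac12$ and $t_{j+1}-t_j\ge5H(t_j)$. Hence the intervals
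$$[t_j-H(t_j),\,t_j+H(t_j)],\qquad 0\le j\le n+1, \tag{5.2}$$
are pairwise disjoint.

**Step 2: a pleat along the axis.** We modify (5.1) in the region $0\le\xi\le H(t)$ to achieve $u_1=0$ on the axis.

Let $\tilde u^j,v^j,H^j$ be the affine extensions of $\tilde u,v,H$ from the strip $t_{j-1}<t<t_j$. Put $\ell_j=b_j(H^j(t)-\xi)$. The affine map
$$\big(\tilde u^j-\ell_j(Dv^j+\tfrac12D\ell_j),\ v^j+\ell_j\big) \tag{5.3}$$
has $e=0$ and agrees with $(\tilde u^j,v^j)$ on the line $\xi=H^j(t)$. On the axis it has
$$u_1=H^j(t)\big(-\varepsilon+\varepsilon z_jb_j+\tfrac12(1+\varepsilon\eta_j)b_j^2\big).$$
This vanishes for the choice
$$b_j=\frac{-\varepsilon z_j+(-1)^j\sqrt{2\varepsilon+\varepsilon^2}}{1+\varepsilon\eta_j}=\frac{(-1)^j}{2n}+O(n^{-2}).$$

For $1\le j\le n$, the maps (5.3) with indices $j$ and $j+1$ agree at $E_j=(H(t_j),t_j)$. Their $v$-components also agree at $A_j=(0,t_j+m_jH(t_j))$, where
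$$m_j=\frac{b_j-b_{j+1}}{2/n+b_{j+1}\eta_{j+1}-b_j\eta_j}.$$
For large $n$ we have $\frac13\le|m_j|\le1$.

Both maps have $u_1=0$ at $A_j$. For both, the increment of the graph from $E_j$ to $A_j$ is $q$-null. This determines $u_2(A_j)$, because the increment of $x_2$ is $(m_j-\varepsilon)H(t_j)\neq0$. So the two maps agree on the segment $E_jA_j$.

These segments lie in the region $0\le\xi\le H(t)$ and are disjoint by (5.2). They cut the part over $[t_0,t_{n+1}]$ into $n+1$ cells. Use (5.3) on the $j$-th cell, keep (5.1) elsewhere, and extend across the axis. We obtain an origami $Q_\varepsilon$ that resolves $V_\varepsilon$, with Lipschitz constant independent of $n$.

All amplitudes of $Q_\varepsilon$ are $O(1/n)$, and each vertex has at most six folds.

- At $E_j$ the fold directions in $(\xi,t)$ are $(1,0)$, $(\eta_{j+1},1)$, $(-1,m_j)$ and $(-\eta_j,-1)$. At $A_j$ the folds run along the axis, along $A_jE_j$, and along its mirror image. So at these $O(n)$ vertices and their mirror images, the angles are bounded below independently of $n$.
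- At the two remaining vertices $(0,t_0)$ and $(0,t_{n+1})$, the angles are at least $c/n$, since $\eta_1,|\eta_{n+1}|\ge1/n$.

The bounds of Lemma 4.3, summed over the vertices of $Q_\varepsilon$, thus total at most
$$C(n\cdot n^{-s}+2\cdot n^{-s}\cdot n)\le Cn^{1-s}. \tag{5.4}$$

**Step 3: splitting $V$.** Choose an even piecewise linear profile $f$ as follows. On $t>0$, its slope rises from $0$ to $1+2\varepsilon$ in steps of $2\varepsilon$, then returns to $1$. The length of the piece with slope $1+2\varepsilon$ is fixed by $\int(f'^2-1)=0$, and $f(0)$ is fixed by requiring $f=|t|$ for large $|t|$.

The origami
$$u=\big(-x_1/2+H_f(x_1),\ f(x_1)-x_2/2\big),\qquad v=|x_2-f(x_1)|$$
resolves $V$ and is Lipschitz uniformly in $n$. It has $O(n^2)$ vertices, one at each corner of the graph of $f$.

Their tangent cones have $v=|x_2-\alpha x_1\pm\varepsilon|x_1||$ with $|\alpha|\le2$. They are therefore of the form $k'V_\varepsilon$, with $k'$ in a bounded subset of $G_0$ independent of $n$. They are resolved by the uniformly Lipschitz origamis $k'Q_\varepsilon$.

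Take $\mathcal U$ from Lemma 2.1 for a common Lipschitz bound, and apply $kg$ to both levels of the construction. The bound (5.4) changes by a factor independent of $n$. Two applications of Lemma 4.4 give
$$c(kgV)\le C_k\,n^2\cdot n^{1-s}=C_k\,n^{3-s}.$$
This tends to zero, since $s>3$. ∎

**Proposition 5.2.** *Every polyhedral cone $P$ has $c(P)=0$.*

*Proof.* By Lemma 2.2, assume $v>0$ away from the origin. Let $g,g'\in G$ be close to the identity and put $P'=g'^{-1}gP=(u',v')$. Then also $v'>0$ away from the origin, so
$$Q'=(u',\,1+|v'-1|)$$
is an origami equal to $P'$ outside a bounded set.

Its tangent cone at the origin is $SP'$. Its other vertices are the points where $\{v'=1\}$ meets a fold of $P'$. In coordinates centred at such a point, $v'-1=\ell\pm|\ell'|$ for linear forms $\ell,\ell'$. These forms are independent, because $v'$ increases along the fold. The tangent cone of $Q'$ there is thus $kV$ for some $k\in G_0$. These elements $k$ stay bounded as $g,g'$ vary near the identity.

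The origami $g'Q'$ resolves $gP$. For $g'$ close enough to the identity, $g'k=k(k^{-1}g'k)$ with $k^{-1}g'k\in\mathcal U$, so $c(g'kV)=0$. Lemma 4.4 and invariance under $S$ give
$$c(gP)\le c(g'SP')=c(Sg'Sg'^{-1}gP).$$

Let $\mathfrak p=\{X\in\mathfrak{so}(q):SXS=-X\}$. Taking $g'=e^{-X/2}$ yields
$$c(gP)\le c(e^XgP) \tag{5.5}$$
for all small $X\in\mathfrak p$ and all $g$ in a connected neighbourhood $\mathcal W$ of the identity.

Identify $\mathfrak{so}(q)$ with $\Lambda^2\mathbb R^5$, and let $e_v$ be the unit vector of the $v$-axis. Then $\mathfrak p=e_v\wedge e_v^\perp$, and $[e_v\wedge Z,e_v\wedge Z']=\pm Z\wedge Z'$ for $Z,Z'\perp e_v$. So $\mathfrak p$ generates the Lie algebra.

The Chow–Rashevskii theorem states that any two points of a connected manifold can be joined by finitely many integral curves of a symmetric bracket-generating family of vector fields. Apply it on $\mathcal W$ to the fields $g\mapsto Xg$, $X\in\mathfrak p$. Subdividing the curves and using (5.5), we get $c(P)\le c(gP)$ for all $g\in\mathcal W$.

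Now take $g(x,u,v)=(x/\lambda,\lambda u,v)$ with $\lambda<1$ close to $1$. By homogeneity, $gP=(\lambda^2u,\lambda v)$. So (4.3) gives $c(P)\le\lambda^sc(P)$. Since $c(P)<\infty$ by Lemma 4.3, it is zero. ∎

## 6. An origami asymptotic to the cone

**Proposition 6.1.** *Let $\beta\in W^{2,\infty}(S^1)$. There is an origami $Q$ such that, outside a bounded set:*

*(i) $Q$ is affine on the triangles of a triangulation whose side lengths are bounded above and below and whose angles are bounded below;*

*(ii) $|Q-P_\beta|+|DQ-DP_\beta|\le C/|x|$.*

*In particular, the folds near $x$ have amplitude $O(1/|x|)$.*

*Proof.* By Lemma 2.2, assume $\rho:=v_\beta>0$ away from the origin. Then $\rho$ is comparable to $|x|$.

**Step 1: a strictly short map.** Let $X(\tau)$ parametrize the closed $C^{1,1}$ curve $\{\rho=1\}$ by arclength. For a large constant $A$, use the cylindrical coordinates
$$x=\chi(t,\tau)=e^{t/A}X(\tau),\qquad \rho=e^{t/A}.$$
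Then $|D\chi|+|D^2\chi|\le C\rho$ and $|(D\chi)^{-1}|\le CA/\rho$. Until $A$ is fixed, only constants written $C_A$ depend on it. Define
$$\bar u=u_\beta-\frac{x}{2\rho^2},\qquad \bar v=\rho+\frac{A^2}{2\rho}.$$
Since $dx\cdot d(x/\rho^2)=d\tau^2-|X|^2A^{-2}dt^2$, the strain, written as a quadratic form, is
$$2e(\bar u,\bar v)=-\Big(1-\frac{|X|^2}{A^2}-\frac{A^2}{4\rho^2}\Big)dt^2-d\tau^2. \tag{6.1}$$
For large $\rho$ we have $|D^2\bar v|\le C_A/\rho$ and $|De(\bar u,\bar v)|\le C_A/\rho^3$. Let $\Sigma(\zeta)\in\mathbb R^5$ be the point of the graph of $(\bar u,\bar v)$ over $\chi(\zeta)$.

**Step 2: an acute triangulation.** For small $\lambda>0$, triangulate the flat half-cylinder $t\ge0$ with mesh size comparable to $\lambda/\rho$. To do so, stack rows of equilateral triangles, and halve the side whenever it exceeds $\lambda/\rho$.

For the halving, in units of the new side, use the triangles
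$$\{(0,0),(2,0),(1,1.9)\},\qquad\{(0,0),(0,2),(\pm1,1.9)\}$$
and their translates by $(2i,0)$. Follow them by a row of nearly equilateral triangles with upper vertices $(i+\frac12,2+\frac{\sqrt3}2)$. All triangles are acute. Up to similarity, only finitely many adjacent pairs occur.

Fix a node $\zeta_0$ with local mesh size $\ell$, and put $L=D\chi(\zeta_0)$. Define an affine map $T$ of $\mathbb R^5$ as follows. Translate $\Sigma(\zeta_0)$ to $0$, apply the rigid motion that makes $D\bar v=0$ and $D\bar u$ symmetric there, and then apply
$$(x,u,v)\mapsto\ell^{-1}(L^{-1}x,L^Tu,v).$$
The map $T$ multiplies $q$ of differences by $\ell^{-2}$. We claim that
$$\big\|T\Sigma(\zeta_0+\ell y)-(y,-y/2,0)\big\|_{C^1(|y|\le10)}\le\delta:=CA^{-2}+C_A(\lambda+1/\rho). \tag{6.2}$$

Indeed, the relevant region of the $x$-plane has diameter $O(\lambda)$. After the rigid motion, $|D\bar v|\le C_A\lambda/\rho$ there. The second derivatives of $\bar u$ are linear combinations of first derivatives of $\operatorname{sym}D\bar u=e-\frac12D\bar v\otimes D\bar v$. Hence $|D^2\bar u|\le C_A(\rho^{-3}+\lambda\rho^{-2})$. Taylor's formula and (6.1) give (6.2).

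**Step 3: the model.** First replace $\Sigma$ by the model $y\mapsto(y,-y/2,0)$. To a triangle with circumcentre $c$ and circumradius $r$, assign the *tip* $(c,-c/2,r)$. Its differences from the three lifted corners are null.

An edge and the two adjacent circumcentres span a kite, and these kites tile the surface. Choose coordinates in which the edge has endpoints $(\pm b,0)$ and the circumcentres are $(0,d)$ and $(0,-d')$, with $d,d'>0$. Let $Z_\pm$ be the lifted endpoints, $K,K'$ the tips, and $r,r'$ the circumradii.

The points $((0,y_2),(0,u_2),v)$ whose differences from both $Z_\pm$ are null form the hyperboloid $2y_2u_2+v^2=b^2$. It contains the null lines
$$\{v-b=\alpha y_2,\ 2u_2=-\alpha(v+b)\},\qquad\{v+b=-\alpha'y_2,\ 2u_2=\alpha'(v-b)\}.$$
For $\alpha=(r-b)/d$ and $\alpha'=(r'+b)/d'$, these pass through $K$ and $K'$ respectively. They meet at a point $N$ with
$$y_2=-\frac{2b}{\alpha+\alpha'}\in(-d',0).$$
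So $N$ lies over the interior of the kite. The four triangles $NZ_\pm K$ and $NZ_\pm K'$ have null sides, so $q$ vanishes on their planes.

The vectors $N-Z_+$, $N-Z_-$, $N-K$, $N-K'$ are linearly independent. Indeed, the only nonzero pairings among them are
$$\langle N-Z_+,N-Z_-\rangle=2b^2,\qquad \langle N-K,N-K'\rangle=\tfrac12\big((d+d')^2-(r-r')^2\big)>0,$$
so their Gram matrix is invertible.

**Step 4: perturbation.** Now lift the nodes by $\Sigma$. For a triangle with lifted corners $Z_i$ and circumcentre $c$, seek a tip $K=(\chi(c),u,v)$ with $q(K-Z_i)=0$ for $i=1,2,3$.

Average these equations with the barycentric coordinates of $\chi(c)$ relative to the points $\pi Z_i$. This eliminates $u$ and gives a monic quadratic for $v$. Take the larger root; the remaining linear equations determine $u$. This rule commutes with every normalization $T$, and the roots in the model are $\pm r$. So for small $\delta$ the tip exists, and after any nearby normalization it lies within $C\delta$ of the model tip.

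For each kite, the independence in Step 3 and the implicit function theorem give a point $N$ whose differences from $Z_\pm,K,K'$ are null. After normalization it lies within $C\delta$ of the model point. The constants are uniform, since there are finitely many models.

Let $Z$ be the piecewise affine map on the subdivided kites with these values. By (6.2), the map $\Theta=\pi Z\circ\chi^{-1}$ satisfies
$$|D\Theta-I|\le CA\delta,\qquad |\Theta(x)-x|\le C .$$
Choose $A$ large, then $\lambda$ small, and restrict to large $\rho$, so that $\delta$ is small and $CA\delta\le\frac14$. By a slowly varying cutoff, $\Theta$ agrees outside a bounded set with the identity plus a $\frac12$-Lipschitz map of the plane, which is a bi-Lipschitz homeomorphism.

Hence, after discarding a bounded part, the image of $Z$ is the graph of a piecewise affine map $Q=(u,v)$ over some region $|x|\ge r_0$. It satisfies $e(Q)=0$ and (i).

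In normalized coordinates, both $Q$ and $(\bar u,\bar v)$ are bounded in $W^{1,\infty}$. Undoing $T$ shows that they differ by $O(1/\rho)$ in $W^{1,\infty}$. With the formulas for $\bar u,\bar v$, this gives (ii).

**Step 5: filling the hole.** For a large number $v_0$ put
$$\Phi(x)=q\big((x,Q(x))-(0,0,v_0)\big)=v_0^2-2v_0v+(2x\cdot u+v^2).$$
The last bracket is bounded, by (ii) and Lemma 2.2. So $\Phi>0$ on $|x|=r_0$, and $\Phi\to-\infty$ at infinity.

On each cell $\Phi$ is affine, because the cell is null. Its affine extension takes the value $(v^{\rm aff}(0)-v_0)^2$ at the origin, where $v^{\rm aff}$ is the affine extension of $v$. Choose $v_0$ outside a countable set so that all these values are positive. Then $\Phi(x)/|x|$ is strictly decreasing on every ray.

Thus $\{\Phi=0\}$ is a closed polygon that meets each ray once. Inside it, replace the graph by the cone from $(0,0,v_0)$ over the lifted polygon. The new triangles have null sides, so we obtain an origami on all of $\mathbb R^2$. ∎

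## 7. Proof of Theorem 1(b)

Let $Q$ be given by Proposition 6.1, with vertices $x_i$, and let $\delta>0$.

For the vertices with $|x_i|>r$, use the explicit smoothings of Lemma 4.3. By (i) and (ii), their total energy is at most
$$C\sum_{|x_i|>r}\big(|x_i|^{-4}+|x_i|^{-p}\big)\le C(r^{-2}+r^{2-p}),$$
uniformly in $\sigma$. Fix $r$ so large that this is less than $\delta$.

Finitely many vertices remain. By Proposition 5.2, they have smoothings of total energy less than $\delta$ for all large $\sigma$. The parameters $\Lambda$ of all the chosen smoothings are bounded.

Dilate $Q$ to $RQ(\cdot/R)$, where $R=\Lambda'\sigma^\kappa$ with $\Lambda'$ large and fixed. Insert the smoothings at the vertices and round the remaining parts of the folds at width $\sigma$. By (i), these modifications do not overlap for large $\sigma$. Since $p>2$, the sum over the folds of $Q$ of length times the $p$-th power of the amplitude is finite. The rounded folds therefore cost $O(R\sigma^{1-p})=o(1)$.

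Fix $\sigma$ large. We obtain a map $w=(u,v)$ with $\mathcal F(w;\mathbb R^2)<3\delta$. By (ii) and the last part of Lemma 4.3,
$$|w-P_\beta|+|D(w-P_\beta)|+|D^2v|\le C/|x|$$
for large $|x|$, where $C$ now depends on the choices made.

Finally, interpolate from $w$ to $P_\beta$ with a cutoff on $T\le|x|\le T+1$. On this annulus $|e|+|D^2v|\le C/T$. The resulting map equals $P_\beta$ outside $B_{T+1}$, and its energy is at most
$$3\delta+C\big(T^{-1}+T^{1-p}+T^{2-p}\big).$$
This is less than $4\delta$ for large $T$. By (3.1), $J_p(\beta)\le4\delta+(4\delta)^{2/p}$. Since $\delta$ was arbitrary, $J_p(\beta)=0$. ∎

## References

[B] U. Brehm, *Extensions of distance reducing mappings to piecewise congruent mappings on $\mathbb R^m$*, J. Geom. 16 (1981), 187–193.

[BKN] J. Brandman, R. V. Kohn, H.-M. Nguyen, *Energy scaling laws for conically constrained thin elastic sheets*, J. Elasticity 113 (2013), 251–264.

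[BL] J. Bergh, J. Löfström, *Interpolation Spaces: An Introduction*, Springer, 1976.

[BZ] Yu. D. Burago, V. A. Zalgaller, *Isometric piecewise linear immersions of two-dimensional manifolds with polyhedral metrics into $\mathbb R^3$*, St. Petersburg Math. J. 7 (1996), 369–385.

[CM] S. Conti, F. Maggi, *Confining thin elastic sheets and folding paper*, Arch. Ration. Mech. Anal. 187 (2008), 1–48.

[L] *A logarithmic lower bound for clamped conical sheets*, preprint (2026), arXiv:2612.00263.

[MO] S. Müller, H. Olbermann, *Conical singularities in thin elastic sheets*, Calc. Var. Partial Differential Equations 49 (2014), 1177–1186.

[O] H. Olbermann, *On a boundary value problem for conically deformed thin elastic sheets*, Anal. PDE 12 (2019), 245–258; arXiv:1710.01707.

[V] S. C. Venkataramani, *Lower bounds for the energy in a crumpled elastic sheet—a minimal ridge*, Nonlinearity 17 (2004), 301–312.

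[WY] S. Wenger, R. Young, *Constructing Hölder maps to Carnot groups*, arXiv:1810.02700.
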